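\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sh}{\mathfrak t}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{A Sharp Bound on the Symmetries Inherited by Discretizations
of an Advection Equation on an Unstructured Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Purpose:} To find how many point symmetries of
$u_t+\varphi(u)u_x=0$ an arbitrary consistent analytic scheme on an
unstructured grid can retain.\\
{\bf Method:} The invariance criterion is treated as a functional equation.
Its limit for small steps is combined with an elimination procedure and with
the classification of Lie algebras of planar vector fields.\\
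{\bf Results and Conclusions:} Modulo shifts along characteristics, the
symmetry algebra of an $N$--point scheme has dimension at most $2N+2$.
This value is attained for every $N\ge3$ and every analytic $\varphi$. For
schemes analytic in the step, the bound also holds for the differential
approximations from some finite order on. For the three--point scheme whose
first differential approximation was analyzed by Latypov, we classify the
inherited symmetries at all orders. In the nonlinear case his infinite
families disappear at the second order, leaving exact symmetry algebras of
dimension $5$, $6$ or $8$.
\end{abstract}

\section{Introduction}

The symmetries of a differential equation express physical principles and
generate exact solutions \cite{OLVER}, so one would like a discrete model to
keep as many of them as possible. One may demand invariance of the difference
equations themselves \cite{DOROD,LW}, or only of their differential
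approximations \cite{SHOKIN,HOARAU}.

Both demands are hard to meet when the symmetry algebra is
infinite--dimensional. Rebelo and Valiquette \cite{RV} showed by an example
that there may be too few joint invariants to form an invariant scheme. Levi,
Martina and Winternitz \cite{LMW} found that the full algebra of the Liouville
equation cannot be kept on four or six points, and constructed a scheme
keeping a six--dimensional subalgebra.

The closest work to ours is that of Latypov \cite{LAT1} (see also
\cite{LAT2}). He applied the approximate group analysis of \cite{BGI} to the
first differential approximation of one three--point scheme for the advection
equation, and found infinite--dimensional families of inherited symmetries for
every speed $\varphi$. This leaves two questions. Do these families persist at
higher orders? And how much can be gained by choosing another scheme, possibly
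on a larger stencil?

The purpose of this paper is to answer both. The main result is the sharp
bound $2N+2$ for all consistent analytic schemes on $N$ unconstrained nodes.
We know of no earlier bound of this kind. The results are derived in Section 2
and collected in Section 3.

\section{Method}

\subsection{The advection equation and its essential symmetries}

Consider
\begin{equation}
 u_t+\varphi(u)u_x=0. \label{pde}
\end{equation}
The function $\varphi$ and all vector fields are real analytic on a connected
open set $U$ of points $z=(t,x,u)$. Restriction to a smaller open set therefore
preserves linear independence.

Put $V=\partial_t+\varphi(u)\partial_x$. An operator
$X=\xi^{(t)}\partial_t+\xi^{(x)}\partial_x+\eta\,\partial_u$ is admitted by
(\ref{pde}) if and only if $[V,X]$ is parallel to $V$, that is \cite{LAT1},
\begin{equation}
 V(\eta)=0,\qquad V(\xi^{(x)})-\varphi V(\xi^{(t)})=\varphi'\eta. \label{det}
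\end{equation}
The multiples of $V$ by arbitrary functions move the graph of each solution
along itself. We call them {\em shifts}.

Coordinates $(y,v,s)$ are {\em adapted} if $V$ is parallel to $\partial_s$. An
example is $(x-\varphi(u)t,\,u,\,t)$. In such coordinates (\ref{det}) says that
$X$ projects to a vector field $\bar X$ on the $(y,v)$--plane. This field is
arbitrary, and it vanishes exactly for the shifts. The {\em essential
dimension} of a space $\g$ of symmetries is the dimension of its projection
$\bar\g$. For the algebra of (\ref{pde}) it is infinite.

\subsection{Schemes and their differential approximations}

An {\em $N$--point scheme on an unstructured grid}, $N\ge3$, is one equation
\begin{equation}
 E(z_0,\dots,z_{N-1})=0,\qquad z_i=(t_i,x_i,u_i), \label{scheme}
\end{equation}
with $E$ analytic on an open set. No equations are imposed on the grid. Put
\[
 F(\e,z,w)=E(z,z+\e w_1,\dots,z+\e w_{N-1}),\qquad w_0=0 .
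\]
A pair $(z,w)$ is a {\em linear datum} if $w_i=(\tau_i,h_i,p\tau_i+qh_i)$, so
that all $w_i$ are annihilated by
\[
 \nu=du-p\,dt-q\,dx .
\]
It is a {\em characteristic datum} if also $p+\varphi(u)q=0$, that is,
$\nu(V)=0$.

\begin{definition}
The scheme is {\em consistent} if, on some open set of pairs $(z,w)$ containing
a characteristic datum, $F(\e,\cdot)$ converges in $C^1$ to a function $F_0$ as
$\e\to+0$, and on linear data
\begin{equation}
 F_0=\mu\,(p+\varphi(u)q) \label{cons}
\end{equation}
with a nonvanishing $C^1$ factor $\mu$. It is {\em regular} if, in addition,
$F$ extends analytically to $\e=0$.
\end{definition}

Let $\theta_i=d_{z_i}E$. The scheme {\em admits} $X$ if
\begin{equation}
 \hat XE\equiv\sum_{i}\theta_i\bigl(X(z_i)\bigr)=0
 \quad\mbox{whenever } E=0. \label{inv}
\end{equation}

For a regular scheme, substitute the values of a function $u(t,x)$ at the
nodes $(t+\e\tau_i,x+\e h_i)$. The Taylor expansion of (\ref{scheme}) through
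$\e^k$ is the {\em $k$--th differential approximation}. Eliminating $u_t$ by
means of $E=0$, one obtains
\[
 \hat XE=R_0+\e R_1+\e^2R_2+\cdots ,
\]
where $R_j$ depends on $z$, the steps $\tau_i,h_i$ and the remaining
derivatives of $u$. We say that $X$ is {\em inherited to order $k$} if
$R_0,\dots,R_k$ vanish identically.

This is the criterion of \cite{BGI}, with the steps transformed as in
\cite{LAT1}, where $k=1$. Corrections $\e X_1+\e^2X_2+\cdots$ to $X$ do not
affect it. Indeed, $R_j$ is homogeneous of degree $j$ in the steps, so the
conditions on the corrections separate from those on $X$.

\subsection{Group analysis of the three--point scheme at all orders}
\label{three}

The scheme of \cite{LAT1} is
\begin{equation}
 E=p+\varphi(u_0)q,\qquad
 u_i-u_0=p(t_i-t_0)+q(x_i-x_0),\quad i=1,2, \label{tri}
\end{equation}
where the last two equations define $p$ and $q$. Applying $\hat X$ to them
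gives $\nu(X(z_i)-X(z_0))=\e(\tau_i\hat Xp+h_i\hat Xq)$. If $E=0$, then
$V=c_1w_1+c_2w_2$ for some $c_1,c_2$. Hence
\begin{equation}
 \hat XE=\nu([V,X])+\sum_{j\ge2}\frac{\e^{j-1}}{j!}
 \Bigl(c_1\nu(D_{w_1}^jX)+c_2\nu(D_{w_2}^jX)\Bigr), \label{expand}
\end{equation}
where $D_w$ is the derivative along the constant vector $w$. Since
$q=u_x+O(\e)$, the first nonzero coefficient in (\ref{expand}) is the first
nonzero $R_j$.

On the plane $\ker\nu$ put $H(w)=\nu(D_w^jX)$. The term with index $j$ vanishes
identically if and only if $H(w_1)\,V\wedge w_2=H(w_2)\,V\wedge w_1$. The two
sides have degrees $j$ and $1$ in $w_1$, so this means $H=0$. Consequently $X$
is inherited to order $k$ if and only if it satisfies (\ref{det}) and
\begin{equation}
 \det(V,w,D_w^jX)=0\quad\mbox{for all }w\in\mathbb R^3,\quad 2\le j\le k+1.
 \label{Cj}
\end{equation}

We recall a classical fact. If a field in dimension at least two has $D_w^2X$
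parallel to $w$ for all $w$, then it is {\em projective}:
\begin{equation}
 X=a+Mz+\lambda(z)z, \label{proj}
\end{equation}
with a constant vector $a$, matrix $M$ and linear form $\lambda$. Indeed, the
hypothesis gives
$\partial_j\partial_kX^i=\delta^i_j\lambda_k+\delta^i_k\lambda_j$. Symmetry of
the third derivatives gives $\partial_k\lambda_k=0$ and
$2\partial_l\lambda_k=\partial_k\lambda_l$ for $k\ne l$, so the $\lambda_k$ are
constant.

\subsubsection{Case $\varphi'\equiv0$}

The coordinates $(x-\varphi t,u,t)$ are now linear, and (\ref{Cj}) with $j=2$
says that $\bar X$ is projective. Then (\ref{Cj}) holds for all $j$. So the
operators inherited to first order are exact symmetries. They form
$\mathfrak{sl}_3$ extended by all shifts.

\subsubsection{Case $\varphi'\not\equiv0$}

The operators $l(u)\partial_t+m(u)\partial_x$ with $m''=\varphi l''$ satisfy
(\ref{det}) and (\ref{Cj}) for $j=2$. The first--order algebra is therefore
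infinite--dimensional, as found in \cite{LAT1}.

Let $X$ be inherited to second order. Differentiate (\ref{Cj}) for $j=2$ along
$w$ and use (\ref{Cj}) for $j=3$. This gives
\[
 \varphi'\,du(w)\,\det(\partial_x,w,D_w^2X)=0 .
\]
If $du(w)\ne0$, the planes ${\rm span}(V,w)$ and ${\rm span}(\partial_x,w)$
meet in the line of $w$. By continuity $D_w^2X$ is always parallel to $w$, and
$X$ has the form (\ref{proj}). Conversely, such fields satisfy (\ref{Cj}) for
all $j$. Thus inheritance to any order $k\ge2$ is equivalent to exact
invariance.

It remains to insert (\ref{proj}) into (\ref{det}). We have
\[
 \eta=B(u)+(M_{31}+\lambda_1u)t+(M_{32}+\lambda_2u)x,\qquad
 B=b_0+b_1u+b_2u^2,\quad b_2=\lambda_3 .
\]
The first equation of (\ref{det}) is
$M_{31}+\lambda_1u+\varphi(M_{32}+\lambda_2u)=0$. Its $u$--derivative and the
coefficient of $x$ in the second equation give, respectively,
\[
 \lambda_1+\lambda_2\varphi=-\varphi'(M_{32}+\lambda_2u),\qquad
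 \lambda_1+\lambda_2\varphi=\varphi'(M_{32}+\lambda_2u).
\]
Hence $\lambda_1=\lambda_2=M_{31}=M_{32}=0$. What is left of (\ref{det}) is
\begin{equation}
 B\varphi'=\gamma_0+\gamma_1\varphi+\gamma_2\varphi^2, \label{class}
\end{equation}
with $\gamma_0=M_{21}$, $\gamma_1=M_{22}-M_{11}$, $\gamma_2=-M_{12}$. The
algebra is spanned by
\begin{equation}
 \partial_t,\quad\partial_x,\quad u\partial_t,\quad u\partial_x,\quad
 t\partial_t+x\partial_x \label{five}
\end{equation}
and, for the solutions of (\ref{class}), by
\begin{equation}
 X_B=B\partial_u+b_2u(t\partial_t+x\partial_x)-\gamma_2x\partial_t
 +(\gamma_0t+\gamma_1x)\partial_x . \label{XB}
\end{equation}

To count these solutions, let
$S=\varphi'''/\varphi'-\frac32(\varphi''/\varphi')^2$ be the Schwarzian
derivative. It equals $-b$ in the notation of \cite{LAT1}. Where
$\varphi'\ne0$, define $C$ by $C(\varphi(u))=B\varphi'$. Three differentiations
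give
\[
 \varphi'^2\,C'''(\varphi)=B'''+2SB'+S'B .
\]
So (\ref{class}) is solvable for the $\gamma_i$ exactly when $B^2S$ is
constant. If $S\equiv0$, every $B$ qualifies. Otherwise there is at most one
nonzero $B$, up to a factor.

A shift in this algebra has $B=0$, so it is a combination of (\ref{five}) with
$\xi^{(x)}=\varphi\xi^{(t)}$. A nonzero one exists exactly when $\varphi$ is
fractional linear, that is, when $S\equiv0$. It is then unique up to a factor.

\subsection{Arbitrary schemes: finiteness}

From now on (\ref{scheme}) is any consistent scheme.

\begin{lemma}\label{L1}
After renumbering the nodes, there are an open box $U'\subset U$ and a
connected analytic hypersurface $\Sigma$, open in $\{E=0\}$, with the following
properties.
\begin{itemize}
\item[(i)] The forms $\theta_0,\theta_1,\theta_2$ vanish nowhere on $\Sigma$.
\item[(ii)] For each $z\in U'$ the fibre $\Sigma_z=\Sigma\cap\{z_0=z\}$ is
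connected. For each $q$ in an interval there are a characteristic datum $(z,w)$
with this $q$ and points $z_i=z+\e w_i+o(\e)$ of $\Sigma_z$ along which
\begin{equation}
 \e\theta_i\to c_i\nu,\qquad c_0\ne0,\qquad \sum_i c_iw_i=\mu V. \label{lim}
\end{equation}
No difference $w_i-w_j$, $i\ne j$, is parallel to $V$.
\item[(iii)] Every $X$ satisfying (\ref{inv}) on $\Sigma$ is admitted by
(\ref{pde}).
\end{itemize}
\end{lemma}

\pf Choose a characteristic datum, and perturb its steps so that no $w_i-w_j$
is parallel to $V$. At any characteristic datum, differentiating (\ref{cons})
in $\tau_i$ and $h_i$ shows that $d_{w_i}F_0=c_i\nu$ for $i\ge1$.
Differentiating in $p$ and $q$ gives $\sum c_i\tau_i=\mu$ and
$\sum c_ih_i=\mu\varphi$, so $\sum c_iw_i=\mu V$. Put
$c_0=-\sum_{i\ge1}c_i$. The limits in (\ref{lim}) follow from
\[
 \e\theta_i=d_{w_i}F\quad(i\ge1),\qquad
 \e\theta_0=\e\,d_zF-\sum_{i\ge1}d_{w_i}F .
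\]

At least three $c_i$ are nonzero, since otherwise $c_i(w_i-w_j)=\mu V$ for some
$i,j$. A change of the base node is the substitution
$(z,w_j)\mapsto(z+\e w_i,w_j-w_i)$, which preserves consistency. So we may
assume $c_0c_1c_2\ne0$.

Take a small box around the datum, with $z$--projection $U'$. For
$0\le\e<\e_0$, the implicit function theorem represents the zero set of $F$ in
this box as a graph, solved for the $u$--component of $w_1$ and continuous in
$\e$. Let $\Sigma$ consist of the corresponding configurations with
$0<\e<\e_0$. Then (i) and (ii) hold, after shrinking $U'$ if necessary.

In the variables $(z,w)$ the components of $\hat X$ are $X(z)$ and
$(X(z+\e w_i)-X(z))/\e$. They converge to $X(z)$ and $D_{w_i}X$. If (\ref{inv})
holds on $\Sigma$, this limit field annihilates $F_0$ at its zeros in the box.
The limit field preserves linear data and moves $(p,q)$ by the first
prolongation of $X$. By (\ref{cons}), the invariance criterion for (\ref{pde})
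holds for an open set of $(z,q)$. By analyticity it holds everywhere.\eop

Two different values of $q$ give forms $\nu$ spanning the annihilator $V^\perp$
of $V$. Hence (\ref{lim}) implies:
\begin{equation}
 \mbox{the span of the values of $\theta_0$ on $\Sigma_z$ contains
 $V^\perp$.} \label{span}
\end{equation}

Let $\g$ be the Lie algebra of all fields satisfying (\ref{inv}) on $\Sigma$.
It contains every symmetry of the scheme. Let $\sh$ be the ideal of shifts in
$\g$, so that $\bar\g=\g/\sh$. By reducing $U'$ and $\e_0$ we can place all
nodes in any given open subset of $U'$, and Lemma \ref{L1} remains valid. We do
so whenever new coordinates are introduced.

The next lemma uses Abel's elimination method for functional equations,
familiar from web geometry \cite{PP}.

\begin{lemma}\label{L2}
Let $\kappa_0,\dots,\kappa_{N-1}$ be analytic row vectors on $\Sigma$. Suppose
that, for some $j$, the values of $\kappa_j$ on a connected component of a
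fibre $z_j={\rm const}$ span their ambient space $\mathbb R^d$. Then the
functions $Y_j:U\to\mathbb R^d$ occurring in analytic solutions of
\begin{equation}
 \sum_i\kappa_i\,Y_i(z_i)=0\quad\mbox{on }\Sigma \label{abel}
\end{equation}
form a finite--dimensional space.
\end{lemma}

\pf Fix a coordinate vector $e\in\mathbb R^3$. By Lemma \ref{L1}(i), the map
$(z_i,z_j)$ is a submersion on $\Sigma$ for every $i\ne j$. So there are local
analytic fields $Z_i$ on $\Sigma$ with $Z_iz_i=0$ and $Z_iz_j=e$.

Any finite list of analytic functions is annihilated, on a smaller open set, by
a monic linear differential operator in $Z_i$. To obtain it, take the first
linear dependence, with meromorphic coefficients, among the successive
$Z_i$--derivatives of the list.

Apply to (\ref{abel}) the operator annihilating the coefficients of the terms
in $Y_i$. Since $Z_iz_i=0$, these terms disappear. The other terms become
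finite combinations of derivatives of the other $Y_l(z_l)$, with coefficients
independent of the solution. Doing this for all $i\ne j$ in turn gives
\begin{equation}
 \kappa_j\,D_e^mY_j(z_j)+\sum_{k<m}\kappa_{jk}\,D_e^kY_j(z_j)=0. \label{elim}
\end{equation}
By successive shrinking we obtain such relations for all three $e$ on one open
subset of $\Sigma$.

By analyticity, $\kappa_j$ and its derivatives along the fibres of $z_j$ span
$\mathbb R^d$ at some point, hence on a dense open set. Our open subset
therefore contains $d$ points of one fibre at which the values of $\kappa_j$
are independent. Restrict (\ref{elim}) to local sections through these points.
We can then solve for $D_e^mY_j$ in terms of lower derivatives in the same
direction. As this holds for all three $e$, finitely many Taylor coefficients
at one point determine $Y_j$.\eop

\begin{lemma}\label{L3}
The algebra $\bar\g$ is finite--dimensional. If $\theta_j(V)\not\equiv0$ on
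$\Sigma$ for some $j$, then $\g$ is finite--dimensional too.
\end{lemma}

\pf Apply Lemma \ref{L2} to (\ref{inv}) at the node $0$, using (\ref{span}).
If $\theta_0(V)\not\equiv0$, take $d=3$ and $Y_0=X$. If $\theta_0(V)\equiv0$,
take $d=2$ and $Y_0=\bar X$. This proves the first claim. For the second, a
shift $\zeta V\in\sh$ satisfies $\sum\theta_i(V)\zeta(z_i)=0$, and Lemma
\ref{L2} applies at the node $j$ with $d=1$.\eop

\subsection{Arbitrary schemes: the bound}\label{bound}

Since $2N+2\ge8$, we may assume $\dim\bar\g>8$. We use Lie's classification in
its real form \cite[Table 1]{GKO}. Near a generic point, every
finite--dimensional algebra of analytic planar fields of dimension greater than
$8$ belongs to one of the classes 20--28 of that table. In suitable coordinates
$(y,v)$ it therefore has an ideal
\[
 \mathfrak a=\{f(y)\partial_v:\ f\in\mathcal F\},\qquad r=\dim\mathcal F .
\]
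The codimension of $\mathfrak a$ is at most $3$, except for the algebras with
basis
\begin{equation}
 \partial_y,\quad y\partial_y,\quad v\partial_v,\quad
 y^2\partial_y+nyv\partial_v,\quad y^j\partial_v\ \ (0\le j\le n), \label{exc}
\end{equation}
where it is $4$ and $r=n+1$. It is thus enough to prove that
\begin{equation}
 r\le2N-1\ \mbox{ always},\qquad
 r\le2N-2\ \mbox{ for the algebras (\ref{exc})}. \label{goal}
\end{equation}

Complete $(y,v)$ to adapted coordinates $(y,v,s)$. Let $\h$ be the preimage of
$\mathfrak a$ in $\g$; it is an ideal. Put $\alpha_i=\theta_i(\partial_v)$ and
$\beta_i=\theta_i(\partial_s)$. By (\ref{span}), $\alpha_0\not\equiv0$. Where
$\alpha_0\ne0$, the map $(y_0,\dots,y_{N-1})$ is a submersion on $\Sigma$.

We shall twice use an elementary fact: a space of analytic functions of
dimension at least $N$ takes arbitrary values at $N$ generic points.

\subsubsection{Case where all $\beta_i\equiv0$}

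Here (\ref{inv}) gives $\sum\alpha_if(y_i)=0$ for all $f\in\mathcal F$. Hence
$r\le N-1$, and
\begin{equation}
 \dim\bar\g\le\max(8,N+3)\le 2N+2. \label{planar}
\end{equation}

\subsubsection{Case where some $\beta_j\not\equiv0$}

Now $\g$ is finite--dimensional by Lemma \ref{L3}.

\begin{lemma}\label{L4}
In any adapted coordinates, the space $A$ of operators in $\g$ of the form
$f(y)\partial_v+g(y)\partial_s$ has dimension at most $2N-1$.
\end{lemma}

\pf Suppose $\dim A\ge2N$. For a tuple $T$ of values of $y$, let $K(T)$ consist
of the elements of $A$ vanishing at all its entries. Let $k_n$ be the least
dimension of $K(T)$ over tuples of length $n$. Call $T$ generic if it attains
this minimum. Generic tuples form a dense open set. Clearly $k_{N-1}\ge2$ and
$k_N<k_{N-1}$.

Take a point of $\Sigma$ with $\alpha_0\ne0$ at which $(y_0,\dots,y_{N-1})$ and
all its subtuples of length $N-1$ are generic. By (\ref{inv}), the values at
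$y_0$ of the elements of $K(y_1,\dots,y_{N-1})$ lie on a line. Hence
\[
 k_N=k_{N-1}-1\ge1 .
\]

For generic $T$ of length $N-1$, the elements of $K(T)$ are therefore pointwise
parallel, since otherwise one more entry would lower the dimension by two. If
two such tuples share $N-2$ entries, their spaces intersect in dimension at
least $k_N\ge1$, so they define the same direction field. Changing one entry at
a time, we find that all subtuples of length $N-1$, at all nearby points of
$\Sigma$, define the direction of a single nonzero $W\in A$.

If $T$ is the subtuple omitting $y_i$, some element of $K(T)$ is nonzero at
$y_i$. So (\ref{inv}) gives $\theta_i(W(z_i))=0$ for every $i$, first near the
chosen point and then on all of $\Sigma$. By (\ref{span}), $W$ is parallel to
$V$. Then all $\beta_i\equiv0$, a contradiction.\eop

\noindent\underline{\bf Case where $\sh$ has a nonzero radical.}\\
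The last nonzero term of the derived series of the radical is an abelian ideal
of $\g$. Choose $s$ so that this ideal contains $\partial_s$. The coefficients
of its elements are then independent of $s$. It contains $[\partial_s,X]$ for
every $X\in\g$, so
\[
 X=\bar X+\bigl(a(y,v)s+b(y,v)\bigr)\partial_s .
\]

Let $G$ be the space of functions $\zeta(y,v)$ with $\zeta\partial_s\in\g$, and
let $m=\dim G\ge1$. Where $\beta_j\ne0$, the map $(y_i,v_i)_{0\le i<N}$ is a
submersion on $\Sigma$. Since $\sum\beta_i\zeta(y_i,v_i)=0$ for all
$\zeta\in G$, we get
\[
 m\le N-1 .
\]
The formula $[X,\zeta\partial_s]=(\bar X\zeta-a\zeta)\partial_s$ shows that
$G\partial_s$ is an ideal of $\g$. Taking $\zeta=1$ shows that $a\in G$.

Suppose some $\zeta\in G$ has $\zeta_v\not\equiv0$. The same formula for
$X\in\h$ gives $\mathcal F\zeta_v\subset G+\zeta G$. Then $r\le2m\le2N-2$, and
(\ref{goal}) holds.

Otherwise $aG\subset G$ for each $X\in\h$. Since $G$ is finite--dimensional and
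contains $1$, the function $a$ is constant. Let $\h'$ be the subspace of $\h$
on which $a=0$, and let $r'\ge r-1$ be the dimension of its projection. The
trace of ${\rm ad}\,X$ on $G\partial_s$ is $-ma$, so $[\g,\h]\subset\h'$. For
the algebras (\ref{exc}) we have $[\bar\g,\mathfrak a]=\mathfrak a$, and hence
$r'=r$. So (\ref{goal}) will follow from $r'\le2N-2$.

The elements of $\h'$ are $X=f(y)\partial_v+b(y,v)\partial_s$. We may assume
$r'>0$. After adding a function of $(y,v)$ to $s$, one of them is
$X_1=f_1\partial_v$ with $f_1\not\equiv0$. If $b_v\equiv0$ for all $X\in\h'$,
Lemma \ref{L4} gives $r'+m=\dim\h'\le2N-1$, as required. If not, choose
$X_2=f_2\partial_v+\tilde b\,\partial_s\in\h'$ with
$\tilde b_v\not\equiv0$. The commutators
\[
 [X_1,X]=f_1b_v\,\partial_s,\qquad
 [X_2,X]=(f_2b_v-f\tilde b_v)\,\partial_s
\]
lie in $G\partial_s$, and they vanish together only if $f=0$. Thus
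$r'\le2m\le2N-2$.

\medskip
\noindent\underline{\bf Case where $\sh$ is semisimple or zero.}\\
Then $\h=\sh\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of $\sh$
in $\h$. This is an ideal of $\g$. It projects isomorphically onto
$\mathfrak a$, so it is abelian.

Choose $s$ to be a first integral of one nonzero element of $\mathfrak c$.
Commutation with this element shows that every element of $\mathfrak c$ has the
form $f(y)\partial_v+\sigma(y,s)\partial_s$. If some $\sigma\not\equiv0$, a
change of $s$ depending on $(y,s)$ makes it equal to $1$. Commutativity then
makes every $\sigma$ independent of $s$. In either event
\[
 \mathfrak c=\{f(y)\partial_v+g_f(y)\partial_s:\ f\in\mathcal F\},
\]
with $g_f$ linear in $f$. Lemma \ref{L4} gives $r\le2N-1$.

It remains to exclude (\ref{exc}) with $n=2N-2$. Fix $y_*$. An element of $\g$
projecting to $(y-y_*)^2\partial_y+n(y-y_*)v\partial_v$ is tangent to the
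surface $y=y_*$. It therefore preserves the subspace
$\{f:\ f(y_*)=g_f(y_*)=0\}$, which has codimension at most $2$ in $\mathcal F$.
It acts on $\mathcal F$ as a single Jordan block,
\[
 (y-y_*)^k\mapsto(k-n)(y-y_*)^{k+1}.
\]
So this subspace contains all $f\in\mathcal F$ divisible by $(y-y_*)^2$. As
$y_*$ is arbitrary, $g_f=\rho_0(y)f+\rho_1(y)f'$ with analytic $\rho_0,\rho_1$.

Put $\tilde\alpha_i=\alpha_i+\rho_0(y_i)\beta_i$ and
$\tilde\beta_i=\rho_1(y_i)\beta_i$. Then (\ref{inv}) becomes
\begin{equation}
 \sum_i\bigl(\tilde\alpha_if(y_i)+\tilde\beta_if'(y_i)\bigr)=0
 \quad\mbox{for all polynomials $f$ of degree}\le2N-2. \label{herm}
\end{equation}
For distinct $y_i$, Hermite interpolation shows that such a relation is unique
up to a factor. One such relation is the vanishing of the sum of the residues
of $f/\prod_i(y-y_i)^2$. Hence, for some real $\kappa$, possibly zero,
\begin{equation}
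 \tilde\beta_i=\kappa\prod_{j\ne i}(y_i-y_j)^{-2},\qquad
 \tilde\alpha_i=-2\tilde\beta_i\sum_{j\ne i}(y_i-y_j)^{-1}. \label{res}
\end{equation}

Let $\e\to0$ as in Lemma \ref{L1}(ii), with $q$ chosen so that
$\nu(\partial_v)\ne0$. The common kernel of $\nu$ and $dy$ is then the line of
$V$, so the numbers $dy(w_i)$ are distinct. Also
$\e\tilde\alpha_i\to c_i\nu(\partial_v)$. Taking $f=y-y_0$ in (\ref{herm}) and
using (\ref{lim}), we obtain
\[
 \sum_i\tilde\beta_i=-\sum_i\e\tilde\alpha_i\,\frac{y_i-y_0}{\e}
 \ \longrightarrow\ -\nu(\partial_v)\,\mu\,dy(V)=0 .
\]
By (\ref{res}) the $\tilde\beta_i$ have a common sign, so each tends to zero.
The second formula in (\ref{res}) then gives $\e\tilde\alpha_0\to0$. This
contradicts $c_0\nu(\partial_v)\ne0$.

Thus (\ref{goal}) holds in all cases, and $\dim\bar\g\le2N+2$.

\subsection{Schemes attaining the bound}\label{sharp}

Put $y_i=x_i-\varphi(u_i)t_i$, and denote the divided difference of order $N-1$
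by
\[
 \langle f\rangle_y=\sum_if_i\prod_{j\ne i}(y_i-y_j)^{-1}.
\]
It vanishes exactly when the $f_i$ are the values at the $y_i$ of a polynomial
of degree at most $N-2$. Let $\Theta$ be any polynomial of degree at most
$2N-2$ with $\Theta^{(N-1)}(y_i)=t_i$ for all $i$. It is obtained by
integrating a Lagrange interpolant. Consider the scheme
\begin{equation}
 E=\frac{\langle u\rangle_y-\langle\Theta\rangle_y}{\langle t\rangle_y}=0,
 \label{best}
\end{equation}
which does not depend on the constants of integration.

To check consistency, write $w_i=(\tau_i,h_i,k_i)$ and $y_i=y_0+\e\delta_i$.
The $\delta_i$ are analytic in $(\e,z,w)$, and at $\e=0$ they equal
$h_i-\varphi\tau_i-t\varphi'k_i$. We may take
$\Theta(y_0+\e\delta)=\e^{N-1}\tilde\Theta(\delta)$, where
$\tilde\Theta^{(N-1)}(\delta_i)=t+\e\tau_i$. Then
\[
 F=\frac{\langle k\rangle_\delta-\e^{N-2}\langle\tilde\Theta\rangle_\delta}
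        {\langle\tau\rangle_\delta}.
\]
This is analytic at $\e=0$ wherever the $\delta_i$ are distinct and
$\langle\tau\rangle_\delta\ne0$. On linear data at $\e=0$,
\[
 (1-t\varphi'q)k_i=(p+\varphi q)\tau_i+q\delta_i .
\]
If $1-t\varphi'q\ne0$, the pairs $(\tau_i,\delta_i)$, $i\ge1$, can be chosen
freely, so the conditions just stated hold for generic steps. Since $N\ge3$, we
have $\langle\delta\rangle_\delta=0$. Hence (\ref{cons}) holds with
$\mu=(1-t\varphi'q)^{-1}$, and (\ref{best}) is consistent and regular.

Equation (\ref{best}) says that some polynomial $P$ of degree at most $2N-2$
satisfies
\[
 P(y_i)=u_i,\qquad P^{(N-1)}(y_i)=t_i,\qquad 0\le i<N .
\]
This property is preserved by adding a polynomial of degree at most $2N-2$ to
$P$, by translating or scaling $y$, and by scaling $P$. In the coordinates
$(y,v,s)=(x-\varphi(u)t,u,t)$ the generators are
\begin{equation}
\begin{array}{c}
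 f(y)\partial_v+f^{(N-1)}(y)\partial_s\quad(\deg f\le2N-2),\\[3pt]
 \partial_y,\qquad y\partial_y-(N-1)s\partial_s,\qquad
 v\partial_v+s\partial_s .
\end{array}\label{gens}
\end{equation}
Their projections span a space of dimension $2N+2$.

The same calculation shows that the scheme
\begin{equation}
 \langle u\rangle_y/\langle t\rangle_y=0 \label{best2}
\end{equation}
is consistent and regular. It says that the points $(y_i,v_i)$ lie on the graph
of a polynomial of degree at most $N-2$. It therefore admits all shifts and the
$N+3$ operators (\ref{exc}) with $n=N-2$. For $N=3$ it expresses collinearity
and admits all eight projective fields of the $(y,v)$--plane. This
three--point scheme is also a four--point scheme with one node unused. So
(\ref{planar}) is sharp for every $N\ge3$.

\subsection{Passage to differential approximations}\label{approx}

Let the scheme be regular. Restrict the steps and $q=u_x$ to a small
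neighbourhood of the values used in Lemma \ref{L1}. For fixed steps and fixed
derivatives of $u$, each condition $R_j=0$ is a linear homogeneous differential
equation for $X$, with coefficients analytic on $U'$.

Let $\mathcal D$ be the ring of linear differential operators whose
coefficients are quotients of analytic functions on $U'$. It is an iterated Ore
extension of a field, hence left Noetherian \cite[Ch.~1]{MR}. The submodules of
$\mathcal D^3$ generated by the equations with $j\le k$ therefore stabilize at
some $k=k_*$. So for an operator inherited to order $k_*$, all the $R_j$
vanish.

Now let $u(t,x)$ run over polynomials of degree at most $N-1$. After $u_t$ is
eliminated, $\hat XE$ is analytic in $\e$ and in the remaining parameters. Its
Taylor series in $\e$ is zero, so it vanishes. Such polynomials take arbitrary
values at $N$ distinct nodes, so these configurations fill an open subset of
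$\Sigma$. By analyticity (\ref{inv}) holds on $\Sigma$. Thus $X\in\g$, and the
bound of Section \ref{bound} applies.

\section{Results and Conclusion}

Lemma \ref{L3} and Sections \ref{bound}--\ref{approx} prove the main result.

\begin{theorem}
Let $\varphi$ be analytic and $N\ge3$. Consider any consistent analytic
$N$--point scheme for (\ref{pde}) on an unstructured grid.
\begin{itemize}
\item[(a)] Its analytic point symmetries are symmetries of (\ref{pde}), and
their essential dimension is at most $2N+2$. Equality holds for the scheme
(\ref{best}), which admits the operators (\ref{gens}).
\item[(b)] If its symmetry algebra is infinite--dimensional, the essential
dimension is at most $\max(8,N+3)$. This value is attained by a scheme of the
form (\ref{best2}), which admits all shifts.
\item[(c)] If the scheme is regular, there is a finite order $k_*$, depending
on the scheme, such that the operators inherited to any order $k\ge k_*$ have
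essential dimension at most $2N+2$.
\end{itemize}
\end{theorem}

Section \ref{three} completes the classification begun in \cite{LAT1}.

\begin{theorem}
Let $\varphi$ be analytic and nonconstant, with Schwarzian derivative $S$. For
the scheme (\ref{tri}), the operators inherited to any order $k\ge2$ are
exactly the symmetries of the scheme. This fails for $k=1$. The symmetries are
spanned by (\ref{five}) and (\ref{XB}), and the dimension of their algebra is
\begin{itemize}
\item $8$, with essential dimension $7$, if $\varphi$ is fractional linear, in
particular if $\varphi=u$;
\item $6$, if $B^2S$ is a nonzero constant for some polynomial $B$ of degree at
most two, as for $e^u$, $\ln u$ and $u^\alpha$ with $\alpha\ne0,\pm1$;
\item $5$ otherwise.
\end{itemize}
In the last two cases the algebra contains no nonzero shift. For constant
$\varphi$, inheritance to first order already implies exact invariance, and the
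essential dimension is $8$.
\end{theorem}

For nonlinear advection, then, the arbitrary functions found in \cite{LAT1}
belong to the first approximation only. The scheme studied there never attains
the three--point optimum $8$, whereas (\ref{best2}) attains it and also keeps
all shifts. No consistent analytic scheme on finitely many unconstrained nodes
keeps an algebra of infinite essential dimension.

The absence of grid equations is needed for the last conclusion. The pair of
equations $u_1=u_0$, $x_1-x_0=\varphi(u_0)(t_1-t_0)$ places two nodes on one
characteristic and admits every symmetry of (\ref{pde}). The results are local
and concern invariance and consistency. We make no claim about the stability of
the extremal schemes or their behaviour at shocks.

\end{document}
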